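# A short proof of the classification of discrete series for the graded Hecke algebra of type $H_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Huang proved that the graded Hecke algebra of type $H_4$ has exactly 20 discrete series, and that their central characters are exactly the Heckman–Opdam central characters. We give a short proof that constructs no discrete series explicitly. It consists of two arguments valid for every finite reflection group and one $5\times4$ table, computed by hand from the characters of the binary icosahedral group.

## 1. Introduction

Let $R$ be a root system, not necessarily crystallographic, spanning a Euclidean space $V$ of dimension $n\ge1$, with $(\alpha,\alpha)=2$ for all roots. Write $\Delta$ for the simple roots, $\varpi_\alpha$ for the fundamental weights, $W$ for the reflection group and $w_0$ for its longest element. Let $S$ be the symmetric algebra of $V_{\mathbb C}$, viewed as polynomial functions on $V_{\mathbb C}$ through the bilinear form.

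The graded Hecke algebra $\mathbb H=\mathbb H_c=\bigoplus_{w\in W}t_wS$ contains $\mathbb CW$ and $S$ as subalgebras, with
$$t_{s_\alpha}v-s_\alpha(v)t_{s_\alpha}=c\,(v,\alpha)\qquad(\alpha\in\Delta,\ v\in V).$$
It is finite over its centre $Z=S^W$ [L, KR]. The $S$-weights of an irreducible module lie in one orbit $W\chi$, its *central character*, which is *real* if $\chi\in V$. An irreducible module is *tempered* if $\operatorname{Re}(\lambda,\varpi_\alpha)\le0$ for all its weights $\lambda$ and all $\alpha\in\Delta$. It is a *discrete series* if all these inequalities are strict. Put
$$d(\chi)=\#\{\beta\in R:(\beta,\chi)=c\}-\#\{\beta\in R:(\beta,\chi)=0\}.$$
The orbit $W\chi$ is a *Heckman–Opdam central character* if $d(\chi)=n$.

**Main Theorem** (Chan–Huang [CH]). *Let $R$ be of type $H_4$ and $\operatorname{Re}c\neq0$.*

1. *There are exactly 20 isomorphism classes of discrete series.*
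2. *Their central characters are exactly the Heckman–Opdam central characters.*
3. *These 17 central characters have distinct values of $(\chi,\chi)$. The one with value $6c^2$ carries three discrete series, the one with value $10c^2$ carries two, and each of the others carries one.*

The two special orbits are called $W\chi_{17}$ and $W\chi_{16}$ in [CH]. The theorem is stated there for $c\ne0$, and $c$ is then normalized by an isomorphism of algebras. For purely imaginary $c$, "discrete series" has to be read through such an isomorphism, since otherwise there are none (see §2). The statement is then the case $c=1$.

### Previous work

For crystallographic $R$ the discrete series were classified in [KL, O, OS], and for $H_3$ and the dihedral groups in [Kr, KR]. Chan [C16] proved the upper bound 20 for $H_4$.

The only proof of the Main Theorem known to me is that of [CH]. It constructs 17 calibrated modules, one central character at a time, with the help of SageMath. It finds the other three by analysing two induced modules, using the geometric lemma, second adjointness, and computations of stabilizers and Bruhat order. That method also gives dimensions and weight diagrams, which ours does not.

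### What is new

For class functions on $W$ put
$$\langle f,f'\rangle=\frac1{|W|}\sum_{w\in W}\det(1-w)f(w)f'(w).$$
Call $w$ *elliptic* if $\det(1-w)\neq0$. In this pairing a finite-dimensional $\mathbb H$-module stands for its $W$-character. We replace all the constructions of [CH] by two statements, proved here for every $R$ with $c=1$.

**Theorem A.** *The central character of a discrete series satisfies $d(\chi)=n$.*

**Theorem B.** *If $f\ne0$ is a class function supported on elliptic elements, then $\langle X,f\rangle\neq0$ for some tempered $X$ with real central character.*

For crystallographic $R$, Theorem A follows from Opdam's harmonic analysis [O], and Theorem B from Solleveld's computation of periodic cyclic homology [S] (see also [COT]). The contribution of this paper is a direct algebraic proof of each in all types, and the deduction of the Main Theorem from them.

The deduction uses the Dirac index of [BCT, CT, COT], and matches the 20 discrete series with the cells of Table 2 below. The numbers in that table were already computed, and matched with the lengths of the Heckman–Opdam points, by Chan [C13]. We rederive what we need.

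### Results quoted

Besides textbook facts, we use two published results. The proof in [CH] also depends on both.

**(K)** [C16, §3] Every $\mathbb H$-module $X$ has a projective Koszul resolution with terms $\mathbb H\otimes_{\mathbb CW}(X\otimes\wedge^iV_{\mathbb C})$, $0\le i\le n$. Hence $\operatorname{Ext}_{\mathbb H}^i=0$ for $i>n$, and for finite-dimensional modules
$$\sum_i(-1)^i\dim\operatorname{Ext}^i_{\mathbb H}(X,X')=\langle X,X'\rangle .$$

**(HO)** [HO, Table 4.14; C13, Table 9] In type $H_4$ there are exactly 17 Heckman–Opdam central characters.

The second is a statement about the root system alone, and enters only in the last paragraph of the proof.

## 2. Two standard lemmas on induction

We take $c=1$ from now on; this is justified after Lemma 1. For $I\subseteq\Delta$ let $\mathbb H_I=\bigoplus_{w\in W_I}t_wS$, and let $W^I$ be the set of minimal representatives of $W/W_I$. Then
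$$\operatorname{Ind}_IU:=\mathbb H\otimes_{\mathbb H_I}U=\bigoplus_{w\in W^I}t_w\otimes U.$$
As an $S$-module this is filtered by the length of $w$, and $t_w\otimes U$ contributes the weights $w\mu$, where $\mu$ runs over the weights of $U$. We say *properly induced* when $I\neq\Delta$.

**Lemma 1.** *Let $K\supseteq\mathbb C$ be a field. Let $M$ be an $\mathbb H\otimes K$-module, finite-dimensional over $K$, on which $Z$ acts by evaluation at a point $\lambda\in V\otimes_{\mathbb R}K$. If $\lambda\notin V$, then $M\cong\operatorname{Ind}_IU$ for some $I\ne\Delta$ and some $\mathbb H_I\otimes K$-submodule $U\subseteq M$.*

*Proof.* Choose an $\mathbb R$-linear map $\ell:K\to\mathbb R$ such that $\ell(1)=0$ and $\nu=\ell(\lambda)\in V$ is nonzero. Moving $\lambda$ by $W$, assume that $\nu$ is dominant. Its stabilizer is $W_I$ for some $I\neq\Delta$.

For $\nu'\in W\nu$ let $M[\nu']$ be the sum of the generalized weight spaces for the weights $\mu\in W\lambda$ with $\ell(\mu)=\nu'$. The space $U=M[\nu]$ collects the weights in $W_I\lambda$. It is thus a generalized eigenspace of the centre $S^{W_I}$ of $\mathbb H_I$, and is $\mathbb H_I$-stable.

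For $\alpha\in\Delta$ the element $j=t_{s_\alpha}\alpha-1$ satisfies $jv=s_\alpha(v)j$ and $j^2=1-\alpha^2$. If $s_\alpha\nu'\neq\nu'$, then $(\alpha,\mu)\ne\pm1$ for every weight $\mu$ of $M[\nu']$ or $M[s_\alpha\nu']$. So $j$ is a bijection between these two spaces. Therefore $U$ generates $M$, and $\dim M=|W/W_I|\dim U$. ∎

**Reduction to $c=1$.** The isomorphism $\mathbb H_c\cong\mathbb H_{-c}$ given by $t_{s_\alpha}\mapsto-t_{s_\alpha}$ preserves weights, and $d$ is unchanged. So assume $\operatorname{Re}c>0$. Pulling back along the isomorphism $\mathbb H_c\to\mathbb H_1$, $v\mapsto cv$, multiplies weights by $c$. It respects the condition $d=n$, and it respects the discrete series condition for $\mathbb H_1$-modules with real weights.

The other irreducible modules are properly induced, by Lemma 1. Such a module is not a discrete series for any parameter. Indeed, it has weights $\mu$ and $w\mu$ with $w\in w_0W_I$. For $\alpha\notin I$ the vector $-w_0\varpi_\alpha$ is a fundamental weight, and $(w\mu,-w_0\varpi_\alpha)=-(\mu,\varpi_\alpha)$.

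The next lemma is the part of the Langlands classification [E] that we need.

**Lemma 2.** *The Grothendieck group of finite-dimensional modules is spanned by properly induced modules and tempered modules with real central character.*

*Proof.* By Lemma 1 it suffices to treat an irreducible $X$ with real central character $W\chi$. Let $m=m(X)$ be the maximum of $(\lambda,u)$ over the weights $\lambda$ of $X$ and the dominant unit vectors $u$. For fixed $\chi$ it takes finitely many values, and we use induction on it. If $m\le0$, then $X$ is tempered.

Otherwise fix $u$ attaining the maximum, and put $I=\{\alpha\in\Delta:(\alpha,u)=0\}\neq\Delta$. Since $u$ is central in $\mathbb H_I$, its generalized $m$-eigenspace $U\subseteq X$ is a nonzero $\mathbb H_I$-submodule. Let $\mu$ be a weight of $U$. The function $y\mapsto(\mu,y)-m|y|$ on the dominant cone is maximal at $u$. Differentiating along $\varpi_\alpha$ for all $\alpha$, and along $-\varpi_\alpha$ for $\alpha\notin I$, gives
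$$\mu=mu-\sum_{\alpha\in I}a_\alpha\alpha,\qquad a_\alpha\ge0.$$
The kernel of the surjection $\operatorname{Ind}_IU\to X$ meets $1\otimes U$ trivially, so its weights have the form $w\mu$ with $1\neq w\in W^I$. For such $w$, the roots in $wI$ are positive and $wu$ is not dominant. Hence $(w\mu,y)\le m(wu,y)<m$ for every dominant unit vector $y$. The induction hypothesis therefore applies to every composition factor of the kernel. ∎

## 3. Proof of Theorem A

The idea is that dilation about the points of $W\chi$ is an automorphism of a completion of $\mathbb H$. We compute its action on an $\operatorname{Ext}^n$ group in two ways. One produces $d(\chi)$ and the other produces $n$.

### Duality

We recall the complex of Kato [Ka]; see also [C16, §6]. For a finite-dimensional module $X$ put $C_k=\bigoplus_{|I|=k}\operatorname{Ind}_IX$. Signed sums of the natural surjections make $C_0\to\dots\to C_n=X$ a complex. The linear isomorphisms
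$$\operatorname{Ind}_IX\to\mathbb C[W/W_I]\otimes X,\qquad t_w\otimes x\mapsto wW_I\otimes t_wx,$$
identify it with $X$ tensored with the augmented chain complex of the Coxeter complex, which is an $(n-1)$-sphere. So there is an exact sequence of $\mathbb H$-modules
$$0\to\mathbb DX\to C_0\to\dots\to C_{n-1}\to X\to0,\tag{1}$$
where $\mathbb DX$ consists of the elements $\sum_w\det(w)\,t_w\otimes t_w^{-1}x$ with $x\in X$.

Let $p:C_0=\bigoplus_wt_w\otimes X\to X$ take the coefficient of $t_{w_0}$. It restricts to a bijection $\mathbb DX\to X$, and for $y\in\mathbb DX$ and $f\in S$,
$$p(fy)=w_0(f)\,p(y),\qquad p(t_wy)=\det(w)\,t_{w_0ww_0}\,p(y).$$
Thus $\mathbb D$ is the twist by an involutive automorphism of $\mathbb H$, and $p^2:\mathbb D\mathbb DX\to X$ is an isomorphism of modules.

Let $X,X'$ be discrete series and let $\alpha\notin I$. Then $\varpi_\alpha$ is central in $\mathbb H_I$. Its eigenvalues have negative real part on $X$ and positive real part on $\mathbb DX'$. So
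$$\operatorname{Ext}^*_{\mathbb H}(\operatorname{Ind}_IX,\mathbb DX')=\operatorname{Ext}^*_{\mathbb H_I}(X,\mathbb DX')=0 .$$
Dimension shifting in (1) now gives
$$\operatorname{Ext}^i(X,X')\cong\operatorname{Ext}^i(\mathbb DX,\mathbb DX')\cong\operatorname{Ext}^{n+i}(X,\mathbb DX')\qquad(i\geq0).$$
Taking $i=0$ and $X'=X$, we see that
$$\operatorname{Ext}^n(X,\mathbb DX)\text{ is a line, spanned by the class of (1).}\tag{2}$$
For $i>0$ the groups vanish by (K). This recovers Chan's orthonormality relations [C16] for discrete series:
$$\langle X,X'\rangle=1\ \text{ if }X\cong X',\qquad\langle X,X'\rangle=0\ \text{ otherwise.}\tag{3}$$

### Dilation

Fix a discrete series $X$ with central character $W\chi$, and write $d=d(\chi)$. Let $\hat Z$ be the completion of $Z$ at $\chi$, and let a hat denote $-\otimes_Z\hat Z$. Then $\hat S$ is the product of the rings of formal power series at the points $\lambda\in W\chi$. For finite-dimensional modules with weights in $W\chi$, induction is unchanged by completion. So are Ext groups, by flatness.

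Let $Q$ be the total ring of fractions of $\hat S$, and put $q_\beta=(\beta-1)/\beta$ for $\beta\in R$. The action of $\mathbb H$ on $S=\mathbb H\otimes_{\mathbb CW}\mathrm{triv}$ gives the usual embedding
$$\hat{\mathbb H}\subset Q\rtimes W,\qquad t_{s_\alpha}-1=q_\alpha(s_\alpha-1)\quad(\alpha\in\Delta).$$
Expanding reduced words shows that $w_0$ occurs in $t_w$ only for $w=w_0$. The corresponding term is $w_0q$, where $q=\prod_{\beta<0}q_\beta$.

For $z>0$ define an automorphism $\phi=\phi_z$ of $\hat S$ by
$$(\phi f)(\lambda+x)=f(\lambda+zx)\qquad(\lambda\in W\chi).$$
It commutes with $W$, so it extends to an automorphism of $Q\rtimes W$ fixing $W$.

If $a$ is a nonzero affine function, then $\phi(a)/a$ is a unit of $\hat S$. Its value at $\lambda$ is $z$ if $a(\lambda)=0$, and $1$ otherwise. Hence $\phi$ multiplies $t_{s_\alpha}-1$ by a unit of $\hat S$. It therefore restricts to an automorphism of each $\hat{\mathbb H}_I$, including $\hat{\mathbb H}$.

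Call an $\hat{\mathbb H}$-module *equivariant* if it is equipped with a linear bijection, also written $\phi$, such that $\phi(hx)=\phi(h)\phi(x)$. Then $\phi$ acts on Ext groups between equivariant modules, extending $f\mapsto\phi f\phi^{-1}$ on Hom. This action fixes the class of any equivariant exact sequence.

Twisting by $\phi_2$ permutes the finitely many irreducible modules with central character $W\chi$. So we can choose $z=2^k>1$ and make $X$ equivariant. Each $\operatorname{Ind}_IX$ is then equivariant under $\phi\otimes\phi$. Hence so are the sequence (1), the module $Y=\mathbb DX$, and in the same way $\mathbb DY$.

### The two computations

Put $u=\phi(q)/q\in\hat S^\times$. Comparing $w_0$-terms gives $p\phi=u\,\phi p$. Applying this twice,
$$p^2\phi=w_0(u)\,u\,\phi p^2 .$$
The element $w_0(u)u=\prod_{\beta\in R}\phi(q_\beta)/q_\beta$ lies in $\hat Z$, and its value at $\chi$ is $z^d$. So $p^2$ identifies $\mathbb DY$ with $X$, with $\phi$ multiplied by $z^d$. By (2), $\phi$ acts trivially on $\operatorname{Ext}^n(X,Y)$. Therefore
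$$\phi\text{ acts on the line }\operatorname{Ext}^n(\mathbb DY,Y)\text{ by }z^{-d}.\tag{4}$$

Now let $\lambda$ be a weight of $Y$, with maximal ideal $\mathfrak m\subset\hat S$, and put $E=Y/\mathfrak mY\neq0$. Let $\theta$ be any eigenvalue of $\phi$ on $E$. There is an equivariant $\hat S$-linear surjection $Y\to\mathbb C_\lambda$, where $\phi$ acts on $\mathbb C_\lambda$ by $\theta$. The composite
$$\mathbb DY\subset\operatorname{Ind}_\emptyset Y\to\operatorname{Ind}_\emptyset\mathbb C_\lambda$$
is nonzero, as the coefficient of $t_{w_0}$ shows. It is injective because $\mathbb DY$ is irreducible. Since $\operatorname{Ext}^{n+1}=0$, we obtain an equivariant surjection
$$\operatorname{Ext}^n_{\hat S}(\mathbb C_\lambda,Y)=\operatorname{Ext}^n(\operatorname{Ind}_\emptyset\mathbb C_\lambda,Y)\twoheadrightarrow\operatorname{Ext}^n(\mathbb DY,Y).$$

Compute the left side with the Koszul complex on $n$ affine coordinates centred at $\lambda$, each of which $\phi$ multiplies by $z$. The result is $E$, with the action of $\phi$ multiplied by $z^{-n}\theta^{-1}$. By (4), $z^{n-d}\theta$ is again an eigenvalue of $\phi$ on $E$.

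So multiplication by $z^{n-d}$ preserves a finite nonempty set of nonzero complex numbers. As $z>1$, this forces $d=n$. ∎

## 4. Proof of Theorem B

We extend $\langle\,\cdot\,,f\rangle$ to all finitely generated modules, where it is visibly nonzero, and then argue by Noetherian induction. The method is in the spirit of [BDK, D].

Filter $\mathbb H$ by polynomial degree, so that $\operatorname{gr}\mathbb H=S\rtimes W$. For a finitely generated module $M$ with a good filtration, define a virtual character of $W$ and a number by
$$\operatorname{ch}M=\sum_i(-1)^i\operatorname{Tor}_i^S(\mathbb C_0,\operatorname{gr}M),\qquad\Phi(M)=\frac1{|W|}\sum_w\operatorname{ch}M(w)\,f(w).$$
These do not depend on the filtration, by the usual argument. Any two good filtrations are joined by a finite chain in which neighbours satisfy $F_j\subseteq F'_j\subseteq F_{j+1}$. For neighbours, both associated graded modules are extensions built from $\bigoplus F'_j/F_j$ and $\bigoplus F_{j+1}/F'_j$. Using induced filtrations on submodules and quotients, we conclude that $\Phi$ is additive on short exact sequences.

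The Koszul complex $\wedge^\bullet V_{\mathbb C}\otimes\operatorname{gr}M$ computes the Tor groups, and gives three facts.

* For a $W$-module $\sigma$ we have $\operatorname{ch}(\mathbb H\otimes_{\mathbb CW}\sigma)=\sigma$. Hence $\Phi\ne0$.
* If $N$ is a finitely generated $\mathbb H_I$-module, then $\operatorname{ch}(\operatorname{Ind}_IN)$ is induced from $W_I$. For $I\neq\Delta$ it vanishes on elliptic elements, so $\Phi(\operatorname{Ind}_IN)=0$.
* If $X$ is finite-dimensional, then $\Phi(X)=\langle X,f\rangle$.

Suppose the theorem fails. By Lemma 2, $\Phi$ vanishes on all finite-dimensional modules. Among the finitely generated $M$ with $\Phi(M)\neq0$, choose one whose annihilator $\mathfrak p\subset Z$ is as large as possible.

The ideal $\mathfrak p$ is prime. Otherwise $ab\in\mathfrak p$ for some $a,b\notin\mathfrak p$, and both $aM$ and $M/aM$ have larger annihilators, which forces $\Phi(M)=0$. It is not a maximal ideal of $Z$, because $M$ is infinite-dimensional.

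Let $k=\operatorname{Frac}(Z/\mathfrak p)$. For finitely generated modules $M'$ killed by $\mathfrak p$, the number $\Phi(M')$ depends only on $M'\otimes_Zk$. Indeed, clearing denominators in an isomorphism over $k$ gives a map whose kernel and cokernel have annihilators strictly larger than $\mathfrak p$.

Choose a prime $\mathfrak q\subset S$ above $\mathfrak p$. The field $K=\operatorname{Frac}(S/\mathfrak q)$ is finite over $k$. The map $S\to K$ is evaluation at a point $\lambda\in V\otimes_{\mathbb R}K$, and $\lambda\notin V$ because $\mathfrak p$ is not maximal. By Lemma 1, $M\otimes_ZK\cong\operatorname{Ind}_IU$ with $I\neq\Delta$. Let $N\subseteq U$ be the $\mathbb H_I$-submodule generated by a $k$-basis of $U$. Then
$$(\operatorname{Ind}_IN)\otimes_Zk\cong M\otimes_ZK\cong M^{\oplus[K:k]}\otimes_Zk .$$
Hence $[K:k]\,\Phi(M)=\Phi(\operatorname{Ind}_IN)=0$, a contradiction. ∎

## 5. The length of a central character

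### The Dirac identity

Let $\mathrm{Cl}$ be the complex Clifford algebra of $V$, with $v^2=(v,v)$. The elements $\tilde s_\beta=\beta/\sqrt2$, for $\beta\in R$, generate a double cover $\widetilde W$ of $W$. Let $\mathcal A$ be its group algebra, with the central element $-1$ identified with the scalar $-1$. Put
$$\Omega=\tfrac12\Big(\sum_{\beta>0}\tilde s_\beta\Big)^2\in\mathcal A .$$

Let $e_1,\dots,e_n$ be an orthonormal basis of $V$, and let $\epsilon:\mathrm{Cl}\to\mathbb C$ take the coefficient of $e_1\cdots e_n$. This is a supertrace: $\epsilon(xy)=(-1)^{|x||y|}\epsilon(yx)$ for elements of parities $|x|,|y|$. An elliptic $w$ is a product of nontrivial rotations, by angles $\theta_j$, in $\lfloor n/2\rfloor$ orthogonal planes, together with one reflection if $n$ is odd. Its lifts therefore satisfy $\epsilon(\tilde w)=\pm\prod_j\sin(\theta_j/2)\neq0$.

**Lemma 3** (cf. [BCT, CT]). *Let $X$ be irreducible with central character $W\chi$. The linear form on $\mathcal A$ given by $T(\tilde w)=\operatorname{tr}(t_w|X)\,\epsilon(\tilde w)$ satisfies $T(\Omega y)=(\chi,\chi)\,T(y)$ for all $y\in\mathcal A$.*

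*Proof.* Map $\mathcal A$ to $\mathbb H\otimes\mathrm{Cl}$ by $\tilde w\mapsto t_w\otimes\tilde w$. Then $T$ comes from the supertrace $\operatorname{tr}_X\otimes\,\epsilon$, where parity refers to the Clifford factor. Put
$$\sigma_\beta=t_{s_\beta}\otimes\beta,\qquad\rho=\tfrac12\sum_{\beta>0}\sigma_\beta,\qquad D_0=\sum_ie_i\otimes e_i .$$
Thus $\rho^2$ is the image of $\Omega$.

Let $\alpha\in\Delta$. In $\mathrm{Cl}$ we have $\alpha v=-s_\alpha(v)\alpha$. With the defining relation of $\mathbb H$ this gives $\sigma_\alpha D_0+D_0\sigma_\alpha=2$. It also gives $\sigma_\alpha\sigma_\beta=-\sigma_{s_\alpha\beta}\sigma_\alpha$. Since $s_\alpha$ permutes the positive roots other than $\alpha$, it follows that $\sigma_\alpha\rho+\rho\sigma_\alpha=2$.

Hence $D=D_0-\rho$ anticommutes with each $\sigma_\alpha$. So $D\tilde w=\det(w)\tilde wD$, and in particular $D\rho=-\rho D$. Therefore
$$\sum_ie_i^2\otimes1=D_0^2=D^2+\rho^2.$$
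The supertrace property gives $T(D^2\tilde w)=-\det(w)T(D\tilde wD)=-T(D^2\tilde w)$, so this term vanishes. Finally, $\sum e_i^2$ acts on $X$ by $(\chi,\chi)$. ∎

To compute $\Omega$, group the pairs of distinct positive roots by the plane they span. The positive roots $\beta_1,\dots,\beta_m$ in such a plane follow each other at angles $\pi/m$. So $\tilde s_{\beta_j}\tilde s_{\beta_k}=r^{k-j}$, where $r=\tilde s_{\beta_1}\tilde s_{\beta_2}$ and $r^m=-1$. The plane contributes
$$\sum_{0<k<m}(m-k)(r^k+r^{-k})=\sum_{0<k<m/2}(m-2k)(r^k+r^{-k})$$
to $2\Omega$. In $H_4$ and its parabolic subsystems $m\in\{2,3,5\}$, so
$$2\Omega=|R^+|+\sum_{\text{planes, }m=3}(r+r^{-1})+\sum_{\text{planes, }m=5}\big(3(r+r^{-1})+r^2+r^{-2}\big).\tag{5}$$

### Type $H_4$

Identify $V$ with the quaternions so that $R=\sqrt2\,\Gamma$, where $\Gamma$ is the binary icosahedral group, of order 120. Write $\operatorname{tr}g=2\operatorname{Re}g$. Under $\mathrm{Spin}(4)=SU(2)\times SU(2)$, the even part of $\widetilde W$ is $\Gamma\times\Gamma$. Explicitly, for roots $\alpha=\sqrt2x$ and $\beta=\sqrt2y$ we have $\tilde s_\alpha\tilde s_\beta=(x\bar y,\bar xy)$. The pair $(g,h)$ acts on $V$ by $w_{g,h}:v\mapsto gvh^{-1}$. For a suitable orientation $e_1e_2e_3e_4=(1,-1)$, and
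$$\epsilon(g,h)=\tfrac14(\operatorname{tr}g-\operatorname{tr}h),\qquad\det(1-w_{g,h})=(\operatorname{tr}g-\operatorname{tr}h)^2.\tag{6}$$

Conjugacy classes of $\Gamma$ are determined by their traces. Let $C_\theta$ denote both the class with trace $2\cos\theta$ and its class sum. The classes $C_{\pi/3},C_{\pi/5},C_{2\pi/5}$ have sizes $20,12,12$.

Fix $\theta=k\pi/m$ equal to one of these three angles. The corresponding elements $r^{\pm k}$ in (5) are distinct, and they are exactly the products $\tilde s_\alpha\tilde s_\beta$ of roots at angle $\theta$. They form a nonempty conjugation-stable subset of the single class $C_\theta\times C_\theta$, hence all of it. Thus
$$2\Omega=60+C_{\pi/3}\otimes C_{\pi/3}+3\,C_{\pi/5}\otimes C_{\pi/5}+C_{2\pi/5}\otimes C_{2\pi/5}.\tag{7}$$

The irreducible characters of $\Gamma$ are real. They are $\mathbf1,\dots,\mathbf6$, where $\mathbf k$ has value $\sin k\theta/\sin\theta$ on $C_\theta$, the Galois conjugates $\mathbf2',\mathbf3'$, and $\mathbf4'=\mathbf2\otimes\mathbf2'$. Five are *even* and four are *odd*, according to the action of $-1$. Put $\tau=(1+\sqrt5)/2$ and $\tau'=(1-\sqrt5)/2$.

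**Table 1.** Scalars by which the class sums act. The first five characters are even.

| | $\mathbf1$ | $\mathbf3$ | $\mathbf3'$ | $\mathbf4'$ | $\mathbf5$ | $\mathbf2$ | $\mathbf2'$ | $\mathbf4$ | $\mathbf6$ |
|---|---|---|---|---|---|---|---|---|---|
| $C_{\pi/3}$ | $20$ | $0$ | $0$ | $5$ | $-4$ | $10$ | $10$ | $-5$ | $0$ |
| $C_{\pi/5}$ | $12$ | $4\tau$ | $4\tau'$ | $-3$ | $0$ | $6\tau$ | $6\tau'$ | $3$ | $-2$ |
| $C_{2\pi/5}$ | $12$ | $4\tau'$ | $4\tau$ | $-3$ | $0$ | $-6\tau'$ | $-6\tau$ | $-3$ | $2$ |

For $\xi$ even and $\eta$ odd, let $N(\xi,\eta)$ be the scalar by which $\Omega$ acts on $\xi\boxtimes\eta$. It is read off from (7). For example, $N(\mathbf1,\mathbf2)=\frac12(60+200+216\tau-72\tau')=166+72\sqrt5$.

**Table 2.** The numbers $N(\xi,\eta)$.

| | $\mathbf2$ | $\mathbf2'$ | $\mathbf4$ | $\mathbf6$ |
|---|---|---|---|---|
| $\mathbf1$ | $166+72\sqrt5$ | $166-72\sqrt5$ | $16$ | $6$ |
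| $\mathbf3$ | $66+24\sqrt5$ | $6$ | $36+12\sqrt5$ | $26-8\sqrt5$ |
| $\mathbf3'$ | $6$ | $66-24\sqrt5$ | $36-12\sqrt5$ | $26+8\sqrt5$ |
| $\mathbf4'$ | $46-18\sqrt5$ | $46+18\sqrt5$ | $17/2$ | $36$ |
| $\mathbf5$ | $10$ | $10$ | $40$ | $30$ |

The table has 17 distinct values: $6$ occurs three times, $10$ twice, and the others once. All exceed $5$. For the smallest, $166-72\sqrt5$, this is the inequality $161^2>5\cdot72^2$.

**Lemma 4.** *In type $H_4$, let $X$ be tempered with real central character $W\chi$. If $(\chi,\chi)$ occurs in Table 2, then $X$ is a discrete series.*

*Proof.* Suppose it is not. Each weight of $X$ has the form $\lambda=-\sum_{\alpha\in I}a_\alpha\alpha$ with $I\subseteq\Delta$ and all $a_\alpha>0$. Choose $\lambda$ with $I$ minimal. Then $I\neq\Delta$, and $I\ne\emptyset$ because $\chi\neq0$.

Let $U$ be an $\mathbb H_I$-composition factor of $X$ having the weight $\lambda$. The vectors orthogonal to $I$ are central in $\mathbb H_I$, so they act on $U$ by zero. Thus all weights of $U$ lie in the span of $I$. By minimality of $I$, the module $U$ is a discrete series for the root system $R_I$ with simple roots $I$.

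By (3), the character of $U$ is nonzero at some elliptic element of $W_I$. So the form $T$ attached to $U$ is nonzero. By Lemma 3, $(\chi,\chi)=(\lambda,\lambda)$ is an eigenvalue of the element $\Omega$ for $R_I$. We find these eigenvalues from (5).

* Suppose all components of $R_I$ have type $A$. There are at most 6 positive roots and at most 4 planes with $m=3$. Each $r+r^{-1}$ is self-adjoint with eigenvalues in $\{1,-2\}$. So all eigenvalues of $\Omega$ are at most $5$.
* For $I_2(5)$ the relation $r^5=-1$ gives the eigenvalues $\frac12$ and $3\pm\sqrt5$. For $A_1\times I_2(5)$, add $\frac12$ to each.
* For $H_3$, realized as the purely imaginary roots, the even part of $\widetilde W_I$ is the diagonal copy of $\Gamma$. The argument for (7) gives $2\Omega=15+C_{\pi/3}+3C_{\pi/5}+C_{2\pi/5}$. The odd columns of Table 1 give the eigenvalues $\frac12(31\pm12\sqrt5)$, $8$ and $\frac{11}2$.

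None of these occurs in Table 2, a contradiction. ∎

## 6. Proof of the Main Theorem

For a class function $f$ on $W=W(H_4)$, define its Dirac index on $\Gamma\times\Gamma$ by
$$i_f(g,h)=f(w_{g,h})\,(\operatorname{tr}g-\operatorname{tr}h).$$
This changes sign under $(g,h)\mapsto(-g,-h)$. It also changes sign under $(g,h)\mapsto(h,g)$, because the reflection $v\mapsto-\bar v$ conjugates $w_{g,h}$ to $w_{h,g}$. Hence
$$i_f=\sum_{\xi\text{ even},\ \eta\text{ odd}}m_{\xi\eta}(f)\,(\xi\boxtimes\eta-\eta\boxtimes\xi).$$
If $f$ is a character, then $i_f$ is a virtual character, so the 20 coefficients $m_{\xi\eta}(f)$ are integers.

Elliptic elements have determinant $1$, since $n=4$, and $|W|=|\Gamma|^2$. So (6) gives
$$\langle f,f'\rangle=\frac1{2|\Gamma|^2}\sum_{g,h}i_f(g,h)\,i_{f'}(g,h)=\sum_{\xi,\eta}m_{\xi\eta}(f)\,m_{\xi\eta}(f').\tag{8}$$

Let $X$ be irreducible with central character $W\chi$. By (6), the form $T$ of Lemma 3 equals $\frac14i_X$ on $\Gamma\times\Gamma$. Taking $y$ there to be the central idempotent of $\xi\boxtimes\eta$, we get
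$$m_{\xi\eta}(X)\neq0\quad\Longrightarrow\quad(\chi,\chi)=N(\xi,\eta).\tag{9}$$

**Counting.** By (3) and (8), the discrete series give orthonormal vectors in $\mathbb Z^{20}$. So each discrete series $X$ has $m_{\xi\eta}(X)\ne0$ for exactly one pair $(\xi,\eta)$, and non-isomorphic discrete series give different pairs.

Conversely, fix a pair $(\xi,\eta)$. Define $f$ to be zero on non-elliptic elements, and otherwise put
$$f(w_{g,h})=\frac{\xi(g)\eta(h)-\eta(g)\xi(h)}{\operatorname{tr}g-\operatorname{tr}h}.$$
This is a class function on $W$, since numerator and denominator both change sign under the two symmetries above. When $\operatorname{tr}g=\operatorname{tr}h$, the elements $g,h$ are conjugate and the numerator vanishes. So $i_f=\xi\boxtimes\eta-\eta\boxtimes\xi$. In particular $f\neq0$, and $\langle X,f\rangle=m_{\xi\eta}(X)$ by (8).

By Theorem B, some tempered $X$ with real central character has $m_{\xi\eta}(X)\neq0$. By (9) and Lemma 4, $X$ is a discrete series. The discrete series are therefore in bijection with the 20 pairs $(\xi,\eta)$. This proves part 1.

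**Central characters.** By (9), the discrete series attached to $(\xi,\eta)$ has $(\chi,\chi)=N(\xi,\eta)$. Table 2 has 17 distinct values, so there are at least 17 discrete series central characters. By Theorem A they are all Heckman–Opdam central characters, and by (HO) there are only 17 of those. The two sets therefore coincide, which is part 2. It also follows that each value in Table 2 belongs to exactly one central character. The number of discrete series with that central character is the number of times the value occurs, which gives part 3. ∎
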